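# Timeseries thresholding and the avalanche exponents of multifractal signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power-law avalanches are often extracted from a continuous signal by thresholding. For Wiener and Ornstein–Uhlenbeck processes, measuring the avalanche area from zero, rather than from the threshold, is known to change the apparent size exponent from 4/3 to 3/2. Here we prove the general law behind these numbers, with no Markov, Gaussian or self-similarity assumption. For a rough stationary signal with structure-function exponents $\zeta(q)$, the duration exponent is $\alpha=2-\zeta(1)$, and the exponent of the area above threshold solves $\tau+\zeta(\tau)=2$. The area measured from zero has the strictly larger exponent $\alpha$. These laws hold on average over a band of thresholds and, under a regularity condition, at each single threshold. They show that intermittency breaks the crackling relation $\gamma=(\alpha-1)/(\tau-1)$, and they determine all attainable pairs $(\alpha,\tau)$. We also obtain the exact crossover for self-affine signals, and the exact threshold above which it disappears for the Ornstein–Uhlenbeck process.

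## I. Introduction

Bursts with broadly distributed sizes $S$ and durations $T$ are reported in crackling materials [1], the solar wind [2], turbulent flows [3] and cortical tissue [4]. They are summarized by three exponents: $P(S)\sim S^{-\tau}$, $P(T)\sim T^{-\alpha}$ and $\langle S|T\rangle\sim T^\gamma$. Two findings are often read as evidence of criticality. One is agreement with the branching-process values $\tau=3/2$, $\alpha=\gamma=2$. The other is the crackling relation

$$\gamma=\frac{\alpha-1}{\tau-1}. \tag{1}$$

In a continuous record, avalanches are identified with a threshold, which can create scaling regimes of its own [5,6]. Villegas, di Santo, Burioni and Muñoz [7] showed that the definition of size matters too. Using simulations and a scaling argument for Wiener and Ornstein–Uhlenbeck (OU) processes, they found that including the area below the threshold replaces $\tau=4/3$ by a transient value $3/2$. They argued that the bias affects general processes, but derived no exponents for them.

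What is known depends on the type of signal. For Wiener and OU processes there are exact results on first-passage areas [8,9]. For self-affine signals with Hurst index $H$, scaling arguments and simulations give $\alpha=2-H$ and $\tau=2/(1+H)$ [10–12]. Mönch [13] proved the duration law by Palm theory, and recent work sharpens the persistence asymptotics of fractional Brownian motion [14].

Many measured signals, however, are intermittent and have no single index $H$. It has been conjectured that multifractality alone can produce power-law bursts (see [12]). There are numerical studies [15,16] and a phenomenological intermittency correction for durations [3]. The known link between level sets and first-order increments [17] suggests $\alpha=2-\zeta(1)$. We know of no corresponding formula for sizes.

In this paper we prove such a formula for both definitions of size. The proof borrows the morphological opening from granulometry [18], and an identity akin to those relating persistence to expected maxima [19]. Its large-deviation step resembles the way spectral dimensions are obtained from $L^q$ spectra [20].

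## II. Definition of avalanches and their exponents

We first state the results, and then derive them in subsections 4 and 5.

### 1. Avalanches in rough stationary signals

Let $x(t)$, $t\in\mathbb R$, be a stationary process with continuous paths. An avalanche at threshold $\theta$ is a bounded connected component $I$ of $\{t:x(t)>\theta\}$. Its duration is $T=|I|$. As in [7], its size can be measured in two ways:

$$\text{(A)}\quad S=\int_I(x(u)-\theta)\,du,\qquad\qquad \text{(B)}\quad \Sigma=S+\theta T .$$

For an observable $F\ge0$, let $n_\theta(F)$ be the expected sum of $F$ over the avalanches that start in $[0,1)$. For example, $n_\theta(S>s)$ is the rate of avalanches larger than $s$. For a band of thresholds $\Delta=[\theta_0,\theta_1]$ with $\theta_0<\theta_1$, and for all thresholds together, we write

$$n_\Delta=\int_\Delta n_\theta\,d\theta,\qquad \nu=\int_{\mathbb R} n_\theta\,d\theta .$$

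The scaling range of interest lies below the correlation time. For any one of these rates $n$, we therefore define the exponents as $t,s\to0$:

$$n(T>t)=t^{1-\alpha+o(1)},\qquad n(S>s)=s^{1-\tau+o(1)},\qquad \bar S(t):=t\,\frac{n(S;\,T\le t)}{n(T;\,T\le t)}=t^{\gamma+o(1)}. \tag{2}$$

These are cumulative forms of the usual definitions. Replacing $S$ by $\Sigma$ defines $\tau_\Sigma$, $\bar\Sigma$ and $\gamma_\Sigma$.

We measure roughness by the largest drops of the signal,

$$R_t=x(0)-\min_{[0,t]}x,\qquad L_t=x(0)-\min_{[-t,0]}x,\qquad W_t=\max(R_t,L_t).$$

Our standing assumption is that, as $t\to0$,

$$\mathbb E\,W_t^q=t^{\zeta(q)+o(1)}\quad(1\le q\le2),\qquad 0<\zeta(1)<\min\{1,\zeta(2)\}. \tag{3}$$

Observe that

$$\tfrac12\,\mathbb E|x(t)-x(0)|^q\le \mathbb E\,W_t^q\le \mathbb E\max_{|u|\le t}|x(u)-x(0)|^q .$$

Thus $\zeta$ is the ordinary structure-function exponent whenever increments and their running maxima scale alike.

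Two further notions serve to exclude special levels, such as an absorbing state.

- A band $\Delta$ is *typical* if the clipped signal $\min\{\max\{x,\theta_0\},\theta_1\}$ satisfies (3) with the same $\zeta$.
- It is *regular* if, for $|c|\le\theta_1-\theta_0$, the law of $x+c$ on $[-1,1]$ has a density $\rho_c$ with respect to that of $x$, and $\sup_c\mathbb E\rho_c^k<\infty$ for every $k\ge1$.

### 2. On the exponents of the two sizes

**Theorem 1.** *Assume (3).*

*(i) For the rate $\nu$, the exponents $\alpha$ and $\tau$ exist and satisfy*

$$\boxed{\ \alpha=2-\zeta(1),\qquad \tau+\zeta(\tau)=2.\ } \tag{4}$$

*The second equation has exactly one root in $[1,2]$.*

*(ii) If also $\zeta(q)<1$ for all $1\le q<2$, then*

$$\gamma=1+\zeta(2)-\zeta(1). \tag{5}$$

*(iii) Statements (i) and (ii) hold for $n_\Delta$ if $\Delta$ is typical, however narrow it is. They hold for $n_\theta$ at every $\theta\in\Delta$ if $\Delta$ is typical and regular.*

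*(iv) In both cases of (iii), if $\theta_0>0$, then*

$$\tau_\Sigma=\alpha,\qquad \gamma_\Sigma=1,\qquad \tau_\Sigma-\tau=\zeta(\tau)-\zeta(1)>0 .$$

The values in [7] are the case $\zeta(q)=q/2$ (Table I).

| Signal | $\alpha$ | $\tau$ (criterion A) | $\tau_\Sigma$ (criterion B) |
|---|---|---|---|
| OU, $\zeta=q/2$ | $3/2$ | $4/3$ | $3/2$ |
| Monofractal, $\zeta=qH$ | $2-H$ | $2/(1+H)$ | $2-H$ |
| General | $2-\zeta(1)$ | root of $\tau+\zeta(\tau)=2$ | $2-\zeta(1)$ |

*Table I. Exponents produced by thresholding.*

**Corollary.** *(a) Under (3),*

$$\frac{2}{3-\alpha}\le\tau<\alpha . \tag{6}$$

*Every such pair with $1<\alpha<2$ is realized by some signal, at every fixed threshold.*

*(b) Under the condition in (ii),*

$$\gamma\le\frac{\alpha-1}{\tau-1},$$

*with equality if and only if $\zeta$ is affine on $[1,2]$.*

By (6), $\tau=3/2$ forces $\alpha\le5/3$, well away from the branching value 2. Part (b) limits the use of (1) as a consistency test. The biased criterion B always passes it, while criterion A fails it as soon as $\zeta$ is curved on $[1,2]$.

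*An explicit family.* Following the construction of [21], we run a Gaussian process on a multifractal clock. Let $U$ be a centered Gaussian process with covariance $e^{-|t|^{2H}}$, $0<H<1$. Fix $0<d\le1$ and $0<p<1$.

Start with unit mass on $[0,1]$. Repeatedly replace each cell by its two end pieces of relative length $2^{-1/d}$, which receive fractions $p$ and $1-p$ of its mass. Repeat the limiting measure periodically and shift it by an independent uniform amount. Let $\Theta$ be its distribution function, with $\Theta(0)=0$.

Then $x(t)=U(\Theta(t))$ is stationary, every band is typical and regular, and

$$\zeta(q)=1-d\log_2\!\left[p^{qH}+(1-p)^{qH}\right]. \tag{7}$$

Take $d=1$ and $H=1/2$. The choice $p=1/2$ is the OU process. The choice $p=1/10$ has the same second-order exponent $\zeta(2)=1$, but formulas (4), (5) and (7) give

$$\tau\approx1.236,\qquad \alpha=\tau_\Sigma=\gamma\approx1.339,\qquad \frac{\alpha-1}{\tau-1}\approx1.435 .$$

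Here the formula $\tau=2/(1+H)$ fails whether $H$ is estimated by $\zeta(1)$ or by $\zeta(2)/2$.

### 3. On the crossover between the two exponents

For two classes of signals we can go beyond exponents. Fix $\theta>0$. Let $P(s)$ be the rate density of $\Sigma$, and let $\tau_{\rm eff}(s)=-d\ln P/d\ln s$ be its local exponent.

The rate $\nu$ depends only on increments, so it is also defined for processes with stationary increments. It is then the rate at any fixed threshold for walkers whose initial heights are spread with unit density.

**Theorem 2.** *Let $x$ be continuous and $H$-self-similar with stationary increments, $0<H<1$. Suppose $\mathbb E W_1^2<\infty$ and $m=\mathbb E R_1>0$. There is a random variable $A>0$ with finite mean, whose law does not depend on $\theta$, such that*

$$P(s)=mH(1-H)\,\mathbb E\!\left[\frac{t^{H-2}}{\theta+(1+H)At^H}\right],\qquad\text{where }\ \theta t+At^{1+H}=s. \tag{8}$$

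*The local exponent is a function of $s/\theta^{1+1/H}$. It tends to $2/(1+H)$ as $s\to\infty$, and as $s\to0$,*

$$\tau_{\rm eff}(s)=2-H+H(2H-1)\,\mathbb E[A]\,\frac{s^H}{\theta^{1+H}}+o(s^H). \tag{9}$$

*It is strictly decreasing for $H\le1/2$. For $H>1/2$ it overshoots $2-H$ and is not monotone.*

The argument of [7] amounts to setting $H=1/2$ and replacing $A$ by a constant in (8).

**Theorem 3.** *For the OU process $dx=-ax\,dt+\sigma\,dB$ with $a,\sigma>0$, one has $\tau_{\rm eff}(s)>3/2$ at every size $s$ if and only if*

$$a\theta^2/\sigma^2\ge5/4 .$$

The crossover towards $4/3$ therefore disappears entirely once the threshold reaches $\sqrt{5/2}$ stationary standard deviations.

### 4. Derivation of the scaling laws

**Step 1: counting avalanches from a fixed instant.** For each $\theta$, almost surely no component of $\{x>\theta\}$ is a half-line, since its endpoint would have a translation-invariant distribution.

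Let $f(I,u)\ge0$ be a shift-invariant function of an avalanche and a marked time $u\in I$. By stationarity (Campbell's formula),

$$n_\theta\Big(\int_I f(I,u)\,du\Big)=\mathbb E\big[f(I,0);\ 0\text{ lies in an avalanche }I\text{ at threshold }\theta\big]. \tag{10}$$

For $h>0$, let $I(h)$ be the component of $\{x>x(0)-h\}$ containing $0$. Denote its length by $T(h)$, which is nondecreasing, and its area above threshold by $S(h)$. Integrating (10) over $\theta=x(0)-h$ gives

$$\nu\Big(\int_I f(I,u)\,du\Big)=\mathbb E\int_0^\infty f(I(h),0)\,\mathbf 1\{T(h)<\infty\}\,dh. \tag{11}$$

Put $D_t=\sup\{h>0:T(h)\le t\}$, with $\sup\emptyset=0$. If $h>R_t$, then $I(h)\supset[0,t]$ and $T(h)>t$. Hence $D_t\le R_t\le W_t$. All these variables have finite second moments for every $t$, by (3) and the subadditivity of drops over adjacent windows.

Let $f$ be the indicator that $u$ lies within $t$ of the right end of $I$. For $(I(h),0)$ this means $h\le R_t$. The left end is treated alike, so

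$$\nu(\min\{T,t\})=\mathbb E R_t=\mathbb E L_t. \tag{12}$$

The choices $f=\mathbf 1\{T\le t\}$ and $f=(x(u)-\theta)\mathbf 1\{T\le t\}$ give

$$\nu(T;T\le t)=\mathbb E D_t,\qquad \nu(S;T\le t)=\tfrac12\mathbb E D_t^2. \tag{13}$$

**Step 2: a bound on sizes that is independent of avalanche shape.** Define

$$G(s)=\mathbb E\int_0^\infty\min\Big\{h,\frac{s}{T(h)}\Big\}\,dh .$$

We claim that, for every $s>0$,

$$G(s)\le\nu(\min\{S,s\})\le4G(s). \tag{14}$$

The left inequality follows from (11), because $\int_I\min\{x-\theta,\,s/T\}\,du\le\min\{S,s\}$.

For the right inequality, write $\min\{S,s\}=\int_I(x-\theta)\min\{1,s/S\}\,du$. On $I(h/2)\subset I(h)$ the signal exceeds $x(0)-h$ by at least $h/2$, so $S(h)\ge\frac h2T(h/2)$. Therefore

$$\nu(\min\{S,s\})\le\mathbb E\int_0^\infty\min\Big\{h,\frac{2s}{T(h/2)}\Big\}\,dh=4G(s).$$

**Step 3: roughness is carried by short avalanches.** A drop could lie on a monotone stretch and belong to no short avalanche. To control this, we show that for $1\le q\le2$ and every integer $N\ge1$,

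$$\|W_{\ell/N}\|_q\le\|D_\ell\|_q+2N^{-1/q}\|W_\ell\|_q , \tag{15}$$

where $\|Z\|_q=(\mathbb E Z^q)^{1/q}$.

Consider the opening of the signal,

$$y(u)=\max_{J\ni u}\ \min_J x ,$$

where $J$ runs over closed intervals of length $\ell$. It is continuous and stationary, and $y\le x$. Also $T(h)>\ell$ exactly when $x(0)-h<y(0)$. Hence $x(0)-y(0)=D_\ell$, and

$$W_{\ell/N}\le D_\ell+R_{\ell/N}[y]+L_{\ell/N}[y], \tag{16}$$

where the brackets indicate drops of $y$.

If $u<v<w$ lie in $[0,\ell]$, every $J$ containing $v$ contains $u$ or $w$. Thus $y(v)\le\max\{y(u),y(w)\}$, so on $[0,\ell]$ the function $y$ is first nonincreasing and then nondecreasing.

It follows that the forward drops of $y$ over the $N$ consecutive subintervals of length $\ell/N$ add up to $y(0)-\min_{[0,\ell]}y$. This is at most $R_\ell$, since the choice $J=[0,\ell]$ shows that $\min_{[0,\ell]}y\ge\min_{[0,\ell]}x$. As $q\ge1$, the $q$th powers of these drops add up to at most $R_\ell^q$. Stationarity gives

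$$N\,\mathbb E R_{\ell/N}[y]^q\le\mathbb E R_\ell^q .$$

The same holds for $L$, and (15) follows from (16).

Now take $N=\lceil\ell^{-\varepsilon}\rceil$ and let $\ell\to0$. The $q$th power of the left side of (15) is $\ell^{(1+\varepsilon)\zeta(q)+o(1)}$. That of the last term is $\ell^{\varepsilon+\zeta(q)+o(1)}$, which is negligible in comparison if $\zeta(q)<1$. Letting $\varepsilon\to0$ and using $D_\ell\le W_\ell$, we obtain

$$\mathbb E D_t^q=t^{\zeta(q)+o(1)}\qquad\text{whenever }\zeta(q)<1. \tag{17}$$

**Step 4: the exponents $\alpha$ and $\gamma$.** By Hölder's inequality, $\zeta$ is concave and $\zeta(q)/q$ is nonincreasing. So $\zeta$ is continuous on $[1,2)$, and by (3), $\zeta(q)>\zeta(1)$ for $q>1$.

We use an elementary fact. If $\phi\ge0$ is nonincreasing and $\Phi(s)=\int_0^s\phi=s^{\kappa+o(1)}$ with $\kappa>0$, then $\phi(s)=s^{\kappa-1+o(1)}$. Indeed, for small $\varepsilon>0$,

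$$\frac{\Phi(s^{1-\varepsilon})-\Phi(s)}{s^{1-\varepsilon}}\le\phi(s)\le\frac{\Phi(s)}s. \tag{18}$$

By (12), $\int_0^t\nu(T>u)\,du$ lies between $\frac12\mathbb E W_t$ and $\mathbb E W_t$. Hence $\alpha=2-\zeta(1)$.

Suppose now that $\zeta(q)<1$ for $q<2$. Concavity gives $\zeta(2)\le1$. If $\zeta(2)<1$, then (5) follows from (13) and (17). If $\zeta(2)=1$, then for each $q<2$,

$$t^{2/q+o(1)}\le(\mathbb E D_t^q)^{2/q}\le\mathbb E D_t^2\le t^{1+o(1)},$$

and (5) follows on letting $q\to2$.

**Step 5: the exponent $\tau$.** The function $\chi(q)=q+\zeta(q)$ is concave, with $\chi(1)<2$, $\chi(\alpha)>2$ and $\chi(2)>2$. So $\chi=2$ has a unique root $q_*$, and $1<q_*<\alpha$. Moreover $\chi<2$ to its left and $\chi>2$ to its right. By (14) and (18), it suffices to prove

$$G(s)=s^{2-q_*+o(1)} .$$

*Upper bound.* Fix $q\in(q_*,2)$ and put $t_k=2^{-k}$. If $t_k/2<T(h)\le t_k$, then $h\le W_{t_k}$ and

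$$\min\{h,s/T(h)\}\le h^{q-1}(2s/t_k)^{2-q}.$$

By (11) and (12), the range $T(h)>1$ contributes at most $s\,\nu(T>1)\le s\,\mathbb E R_1$. Thus

$$G(s)\le s\,\mathbb E R_1+(2s)^{2-q}\sum_{k\ge0}t_k^{\,q-2}\,\mathbb E W_{t_k}^q .$$

The series converges because $\chi(q)>2$. Letting $q\downarrow q_*$ gives the upper bound.

*Lower bound.* Choose $q\in(1,q_*)$ at which $\zeta$ is differentiable, and set $b=\zeta'(q)$. By concavity such points are dense, and $1+b=\chi'(q)>0$. On $(1,q_*)$ we have $\zeta<1$, so (17) applies near $q$. For $\varepsilon>0$ and small $\delta>0$,

$$\mathbb E[D_t^q;\,D_t>t^{b-\varepsilon}]\le t^{-\delta(b-\varepsilon)}\,\mathbb E D_t^{q+\delta}=t^{\zeta(q+\delta)-\delta b+\delta\varepsilon+o(1)},$$

$$\mathbb E[D_t^q;\,D_t<t^{b+\varepsilon}]\le t^{\delta(b+\varepsilon)}\,\mathbb E D_t^{q-\delta}=t^{\zeta(q-\delta)+\delta b+\delta\varepsilon+o(1)}.$$

Both exponents exceed $\zeta(q)$ when $\delta$ is small enough. The moment $\mathbb E D_t^q$ is therefore carried by the range $t^{b+\varepsilon}\le D_t\le t^{b-\varepsilon}$, and

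$$\mathbb P(D_t\ge t^{b+\varepsilon})\ge t^{\zeta(q)-q(b-\varepsilon)+o(1)}.$$

Given $s$, choose $t$ so that $s=t^{1+b+\varepsilon}$. On the last event, every $h<t^{b+\varepsilon}$ has $T(h)\le t$, and hence $s/T(h)>h$. Consequently

$$G(s)\ge\tfrac12\,t^{2(b+\varepsilon)}\,\mathbb P(D_t\ge t^{b+\varepsilon}).$$

Letting $\varepsilon\to0$,

$$\limsup_{s\to0}\frac{\ln G(s)}{\ln s}\le\frac{\zeta(q)+(2-q)b}{1+b}=2-q+\frac{\chi(q)-2}{1+b}<2-q .$$

Letting $q\uparrow q_*$ proves $\tau=q_*$. This completes (i) and (ii).

**Step 6: narrow bands and single thresholds.** Let $F$ be one of the four observables in (2):

$$\mathbf 1\{T>t\},\qquad T\,\mathbf 1\{T\le t\},\qquad \mathbf 1\{S>s\},\qquad S\,\mathbf 1\{T\le t\}.$$

At thresholds in $[\theta_0,\theta_1)$, the clipped signal has the same avalanche intervals as $x$, with areas that are no larger. At other thresholds it has no avalanches. Hence

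$$\nu^{\rm clipped}(F)\le n_\Delta(F)\le\nu(F).$$

For a typical band, Steps 1–5 give the same exponents on both sides. This proves the first half of (iii).

Suppose the band is also regular, and let $r\le1$ stand for $t$ or $s$. We may restrict $F$ to $T\le1$, because $n_\theta(T>1)\le1$ while the two counts in (2) diverge. In (10), take $f=F/T$ for the first two observables and $f=(x(u)-\theta)F/S$ for the last two.

This gives $n_\theta(F)=\mathbb E Y_\theta$, where $Y_\theta$ is a function of $x-\theta$ on $[-1,1]$. Since $T\le1$ forces $x(0)-\theta\le W_1$, we have $Y_\theta\le K:=(1+W_1)/r$. For $\theta,\theta'\in\Delta$ and $0<\varepsilon<1$, Hölder's inequality yields

$$n_{\theta'}(F)=\mathbb E[\rho_{\theta-\theta'}Y_\theta]\le\big(\mathbb E[\rho_{\theta-\theta'}^{1/\varepsilon}K]\big)^{\varepsilon}(\mathbb E Y_\theta)^{1-\varepsilon}\le C_\varepsilon\, r^{-\varepsilon}\,n_\theta(F)^{1-\varepsilon}.$$

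Averaging over $\theta'$ bounds each single-threshold rate from below in terms of $n_\Delta(F)$. Averaging over $\theta$, with Jensen's inequality, bounds it from above. As $\varepsilon$ is arbitrary, every upper or lower power-law bound on $n_\Delta(F)$ passes to each $n_\theta(F)$, up to a factor $r^{o(1)}$. This completes (iii).

**Step 7: criterion B.** For $\theta\in\Delta$,

$$\{T>s/\theta_0\}\subset\{\Sigma>s\}\subset\{T>s/(2\theta_1)\}\cup\{S>s/2\}.$$

Since $\tau<\alpha$, this gives $\tau_\Sigma=\alpha$. Next, $\theta_0t\le\bar\Sigma(t)\le\theta_1t+\bar S(t)$. Equations (13) and (17), the bound $D_t\le W_t$ and Step 6 give $\bar S(t)\le t^{1+\zeta(2)-\zeta(1)+o(1)}=o(t)$. Hence $\gamma_\Sigma=1$, and Theorem 1 is proved. ∎

**The explicit family.** The process $U\circ\Theta$ is stationary, because $U$ is stationary and $\Theta$ is independent of it with stationary increments. The Gaussian maximal inequality gives

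$$\mathbb E[W_t^q\,|\,\Theta]\le C\,(\Theta(t)-\Theta(-t))^{qH}.$$

With positive probability, $U(0)$ lies in the middle third of $\Delta$. Given such a value and $0<u\le1$, the increment $U(u)-U(0)$ is Gaussian, with mean $O(u^{2H})$ and standard deviation comparable to $u^H$. So for $t\le1$, the same conditional moment for the clipped signal is at least $c\,\Theta(t)^{qH}$. Clipping does not increase $W_t$, so both signals have the exponent of $\mathbb E\,\Theta(t)^{qH}$.

A window of length $t=2\cdot2^{-k/d}$ overlaps at most three cells of generation $k$. It contains a given cell with probability comparable to $t$, and the same is true for overlapping it. Summing over cells,

$$\mathbb E\,\Theta(t)^{qH}\asymp t\,[p^{qH}+(1-p)^{qH}]^k .$$

This proves (7), which satisfies (3), and shows that every band is typical.

The spectral density of $U$ is a symmetric stable density, bounded below by $c(1+|\omega|)^{-1-2H}$. Hence a smooth compactly supported function $\psi$ that equals 1 on $[-1,1]$ lies in the Cameron–Martin space of $U$. Since $\Theta(\pm1)=\pm1$, we have $x+c=(U+c\psi)\circ\Theta$ on $[-1,1]$. So $\rho_c$ is a conditional expectation of the lognormal Cameron–Martin density, and every band is regular.

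**Proof of the Corollary.** Step 5 gave $\tau<\alpha$. The other bound in (6) follows from

$$2-\tau=\zeta(\tau)\le\tau\zeta(1)=\tau(2-\alpha).$$

Given $\alpha\in(1,2)$ and $0<v\le2-\alpha$, take $p=1/2$, $d=\alpha-1+v$ and $H=v/d$ in (7). The duration exponent is then $\alpha$, and $\tau=(\alpha+v)/(1+v)$ sweeps the whole range (6) as $v$ varies.

For (b), equation (4) and concavity give

$$\frac{\alpha-1}{\tau-1}=1+\frac{\zeta(\tau)-\zeta(1)}{\tau-1}\ \ge\ 1+\zeta(2)-\zeta(1)=\gamma .$$

A concave function meets its chord at an interior point exactly when it is affine. ∎

### 5. Derivation of the crossovers

**Self-affine signals.** Equations (11) and (13) need only stationary increments. Equation (12) becomes $\mathbb E R_t=\nu(\min\{T,t\})+ct$, where $c\ge0$ is the threshold-integrated rate of right ends of half-line components. Since $\mathbb E R_t=mt^H$ with $H<1$, letting $t\to\infty$ shows that $c=0$. Hence $\nu(T>t)=mHt^{H-1}$, the power law of [13].

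Set $A=S/T^{1+H}$. Rescaling time by $\lambda$ and heights by $\lambda^H$ preserves $A$. It gives, for every Borel set $E$,

$$\nu(T>\lambda,\,A\in E)=\lambda^{H-1}\,\nu(T>1,\,A\in E).$$

The joint rate of $(T,A)$ is thus the product of $mH(1-H)t^{H-2}dt$ and a probability law for $A$. This law has finite mean by (13). Changing variables from $t$ to $s$ at fixed $A$ gives (8). The substitution $t=\theta^{1/H}t'$ gives the scaling variable.

Let $g(s,A)$ be the integrand in (8), and put

$$w=\frac{(1+H)At^H}{\theta+(1+H)At^H},$$

which increases from 0 to 1 with $s$. Since $\partial\ln t/\partial\ln s=1-Hw/(1+H)$,

$$-\frac{\partial\ln g}{\partial\ln s}=(2-H+Hw)\Big(1-\frac{Hw}{1+H}\Big)=2-H+\frac{Hw(2H-1-Hw)}{1+H}=:\kappa(w).$$

We have $g\le t^{H-1}/s$, and one of $\theta t$ and $At^{1+H}$ is at least $s/2$. Therefore

$$g\le C\big(s^{H-2}+A^{(1-H)/(1+H)}s^{-2/(1+H)}\big).$$

As $\kappa$ and $\partial\kappa/\partial\ln s$ are bounded, we may differentiate under the expectation. With averages over $A$ weighted by $g$,

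$$\tau_{\rm eff}=\langle\kappa\rangle_g,\qquad \frac{d\tau_{\rm eff}}{d\ln s}=\Big\langle\frac{\partial\kappa}{\partial\ln s}\Big\rangle_g-\operatorname{Var}_g\kappa .$$

For $H\le1/2$ the function $\kappa$ is strictly decreasing, and so is $\tau_{\rm eff}$.

As $s\to\infty$, $s^{2/(1+H)}g$ has a positive limit. Dominated convergence gives $\tau_{\rm eff}\to\kappa(1)=2/(1+H)$.

As $s\to0$, dominated convergence gives $s^{2-H}\,\mathbb E g\to\theta^{1-H}$. Moreover, $s^{2-2H}gw$ is bounded by $(1+H)A\theta^{-2H}$ and converges to that value. Inserting these limits in $\langle\kappa\rangle_g$ proves (9), and with it the overshoot for $H>1/2$. ∎

**The Ornstein–Uhlenbeck process.** During an avalanche, use the accumulated area $\int x\,dt$ as the clock, and set $z=\frac{2}{3\sigma}(x^{3/2}-\theta^{3/2})$. By Itô's formula, $z$ is a diffusion in the new clock, with unit noise and drift

$$\mu=-\frac{a\sqrt x}{\sigma}+\frac{\sigma}{4x^{3/2}} .$$

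The size $\Sigma$ is its return time to 0. With primes denoting $d/dz=(\sigma/\sqrt x)\,d/dx$, define

$$V(z)=\frac{\mu^2+\mu'}2=\frac12\Big(\frac{a^2x}{\sigma^2}-\frac ax-\frac{5\sigma^2}{16x^3}\Big).$$

We use two standard results. First, by Girsanov's theorem [22], the first-passage density from $z_0>0$ to 0 is

$$\frac{z_0\,e^{-z_0^2/2s}}{\sqrt{2\pi s^3}}\;e^{-\int_0^{z_0}\mu\,dz}\;\mathbb E\,e^{-\int_0^sV(\beta_u)\,du},$$

where $\beta$ is a three-dimensional Bessel bridge from $z_0$ to 0 of length $s$. Second, the rate density of excursion lifetimes is proportional to the limit of this density divided by $z_0$, as $z_0\to0$ [23]. Since $V$ is continuous and bounded below, the limit gives

$$P(s)\propto s^{-3/2}\;\mathbb E\exp\Big[-s\int_0^1V(\sqrt s\,\mathbf e_u)\,du\Big], \tag{19}$$

where $\mathbf e$ is the standard Brownian excursion.

Both $V$ and $zV'$ grow at most polynomially, so (19) can be differentiated:

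$$\tau_{\rm eff}(s)=\frac32+s\,\Big\langle\int_0^1\big(V+\tfrac12zV'\big)\Big|_{z=\sqrt s\,\mathbf e_u}\,du\Big\rangle ,$$

with the average weighted by the exponential in (19). Each term of $V$ increases with $x$, so $V'>0$. Also

$$V(0)=\frac{\sigma^2}{2\theta^3}\Big(\frac{a\theta^2}{\sigma^2}-\frac54\Big)\Big(\frac{a\theta^2}{\sigma^2}+\frac14\Big).$$

If $a\theta^2/\sigma^2\ge5/4$, the integrand is positive for $z>0$, so $\tau_{\rm eff}>3/2$ for all $s$. Otherwise $\tau_{\rm eff}=3/2+sV(0)+o(s)$ is below $3/2$ for small $s$. ∎

## III. Conclusion

The exponents $4/3$ and $3/2$ found in [7] are one case of a general law. At typical thresholds of a rough stationary signal, the area above threshold has the exponent that solves $\tau+\zeta(\tau)=2$. The total area reproduces the duration exponent $2-\zeta(1)$, and so overestimates $\tau$ by $\zeta(\tau)-\zeta(1)$.

Theorem 1 concerns the small-scale exponents of cumulative rates in continuous time. It does not give amplitudes or describe avalanches started from an absorbing state. The formula for $\gamma$ is proved under the additional condition in (ii).

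Within this scope the results provide a null model with no adjustable parameter. The function $\zeta$ can be measured without any threshold, and it predicts the exponents that thresholding will return. Exponents that match (4) and (5) carry no information beyond the roughness of the signal. Likewise, a violation of the crackling relation can come from intermittency alone.
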